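\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\unsat}{\mathrm{unsat}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\ZPP}{\ensuremath{\mathsf{ZPP}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{$k$-Edge-Connectivity: Stronger Hardness from Sparse Parity Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-edge-connected spanning subgraph problem ($k$-ECSS) asks for a cheapest set of edges that crosses every nontrivial cut at least $k$ times. Pritchard proved that for every $k\ge2$ it is \NP-hard to approximate within about $1+1/292$, even with $0$-$1$ costs. We show that, for every $k\ge 2$ and with $0$-$1$ costs, ratio $1+1/45$ is impossible unless $\NP=\ZPP$, and every ratio below $1+1/127$ is \NP-hard. We also raise the lower bound for tree augmentation. The proofs rest on an exact reduction from systems of parity equations in which every variable occurs four times. To get the larger constant, we make such systems hard by tying the copies of each variable together with a plain cycle and wiring the equations at random.
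\end{abstract}

\section{Introduction}
An instance of the \emph{$k$-edge-connected spanning subgraph problem} ($k$-ECSS) is a graph with nonnegative edge costs. The task is to buy a cheapest set of edges, each at most once, that keeps all vertices connected after any $k-1$ edge failures. A polynomial-time algorithm has \emph{ratio} $\rho$ if its output never costs more than $\rho$ times the optimum $\OPT$. A much-studied special case of 2-ECSS is \emph{tree augmentation}, where a spanning tree is free and every other edge costs~1.

We begin with the algorithms. Khuller \& Vishkin~\cite{KV94} obtained ratio 2, as did Jain~\cite{Jain01} in a more general setting, and nothing better is known for any $k\ge2$ (see~\cite{FKK26}). For $k=2$ the factor 2 has been beaten for $0$-$1$ costs~\cite{GJT22} and for positive costs of bounded aspect ratio~\cite{HK26}. Tree augmentation has ratio $1.49$ even with arbitrary costs on the non-tree edges~\cite{CDKS26}.

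Several variants become easy as $k$ grows. The approximability threshold is $1+\Theta(1/k)$ for unit costs~\cite{GGTW09}, and also when edges may be bought repeatedly~\cite{HKZ24}. At cost at most $\OPT$, one can find a $(k-2)$-edge-connected subgraph for even $k$ and a $(k-3)$-edge-connected one for odd $k$~\cite{KS25,Nut25}.

Pritchard~\cite{Pri10} showed that $k$-ECSS itself does not become easy. By a reduction from vertex cover in cubic graphs, he proved that tree augmentation is \NP-hard to approximate within $1+1/292.4$, and he transferred this bound to $k$-ECSS with $0$-$1$ costs for every $k\ge2$. We know of no later improvement of the constant for either problem.

\subsection{Contributions}
\subsubsection{Hardness Results (Section~\ref{sec:hard})}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $k\ge2$, the following hold even on simple graphs with $0$-$1$ costs.
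\begin{itemize}
\item[(a)] It is \NP-hard to approximate $k$-ECSS within any ratio less than $128/127$.
\item[(b)] Unless $\NP=\ZPP$, no polynomial-time algorithm for $k$-ECSS has ratio $46/45$.
\end{itemize}
\end{theorem}

Part (a) multiplies the excess over 1 in Pritchard's bound by $2.3$, under the same hypothesis. Part (b) multiplies it by about $6.5$, using a randomized reduction. For odd $k$ the zero-cost edges of our instances form a $(k-1)$-edge-connected graph, so both bounds apply to the problem of raising edge-connectivity by one with the fewest new edges. For $k=2$ they form a forest, so both bounds apply to forest augmentation~\cite{GJT22}.

Unlike~\cite{Pri10}, we do not pass through tree augmentation. Our gadget uses two cuts that \emph{cross}, which cuts given by tree edges never do. A larger gadget avoids the crossing and gives the following.

\begin{theorem}\label{thm:tap}
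It is \NP-hard to approximate tree augmentation within any ratio less than $212/211$. Unless $\NP=\ZPP$, no polynomial-time algorithm for it has ratio $76/75$. Both statements hold for trees of depth 2 in which all non-tree edges join two leaves.
\end{theorem}

These results do not determine the approximability threshold of $k$-ECSS, and they are far from the upper bound of 2. Section~\ref{sec:disc} says what is left open.

\subsubsection{Hard Parity Systems (Section~\ref{sec:random})}
We reduce from systems $\Phi$ of equations modulo 2. Write $\unsat(\Phi)$ for the least number of equations violated by any assignment. Our gadget has a fixed cost per variable and room for four occurrences, so we want $\unsat(\Phi)$ to be hard to estimate relative to the \emph{number of variables}.

\begin{theorem}\label{thm:parity}
There is a randomized polynomial-time reduction from \textsc{Sat} to systems $\Phi$ with the following properties. Each equation sets the sum of two or three literals, of distinct variables, to $0$. Each of the $n$ variables occurs twice negated and twice unnegated. Moreover,
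\begin{itemize}
\item if the formula is satisfiable, then always $\unsat(\Phi)\le 0.0001\,n$;
\item otherwise, $\unsat(\Phi)>0.134\,n$ with probability at least $1/2$.
\end{itemize}
\end{theorem}

The standard way to bound occurrences is to split each variable into copies and join them by an \emph{amplifier}, a graph in which disagreement never pays~\cite{BK01,KLS15}. We use this for Theorem~\ref{thm:main}(a), where the gap is $n/21$. For Theorem~\ref{thm:parity} we join the copies by a cycle, in which disagreement often does pay. However, a cycle has few assignments with little disagreement. If the copies are placed in the equations at random, then none of these assignments is likely to be good.

The closest precedent for this step is Trevisan's randomized degree reduction~\cite{Tre01}, which also splits variables, samples, and takes a union bound over assignments. It is aimed at large degree bounds and has no equations between copies. Our count is also similar in spirit to rate-distortion bounds for sparse-graph codes~\cite{KU08}.

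\section{Hardness Results}\label{sec:hard}
Both hardness theorems go through the problem below, a four-occurrence relative of the Hybrid problem used in~\cite{KLS15}.
\begin{center}\fbox{\begin{minipage}{13cm}
\textsc{Four-Parity}\\
Input: A list $\Phi$ of equations modulo 2 on $n$ variables. The left side of each is a sum of two or three literals of distinct variables, and the right side is $0$ or $1$. Each of the $2n$ literals occurs exactly twice.\\
Output: An assignment to the variables.\\
Objective: Minimize the number of violated equations.
\end{minipage}}\end{center}
Let $\odd(\Phi)$ be the number of equations with right side $1$. The systems of Theorem~\ref{thm:parity} are instances with $\odd(\Phi)=0$. Their deterministic counterpart is proved in the appendix.

\begin{prop}\label{prop:det}
Fix $\eta>0$, and consider \textsc{Four-Parity} instances with $n=21m/2$ variables and $\odd(\Phi)\le m/2$, for some integer $m$. It is \NP-hard to distinguish $\unsat(\Phi)\le\eta m$ from $\unsat(\Phi)\ge(\frac12-\eta)m$.
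\end{prop}

Given $\Phi$ and $k\ge2$, we build a multigraph $G_k(\Phi)$. Its zero-cost edges are called \emph{free} and its unit-cost edges are called \emph{links}. Put $\alpha=\lceil\frac{k-1}{2}\rceil$ and $\beta=\lfloor\frac{k-1}2\rfloor$, so that $\alpha+\beta=k-1$. There is one root vertex $r$, and the rest is as follows (see Figure~\ref{fig:gadget}).
\begin{itemize}
\item Each variable $x$ has a \emph{gadget} with three \emph{hubs} $P,A,Q$ and six \emph{leaves}. The leaves $p,p'$ belong to $P$, the leaves $a,a'$ to $A$, and the leaves $q,q'$ to $Q$. Each leaf is joined to its hub by $k-1$ free edges.
\item There are $\alpha$ free edges $rP$, $\beta$ free edges $PA$, $\beta$ free edges $AQ$, and $\alpha$ free edges $Qr$.
\item The gadget has four links $pa,aq,p'a',a'q'$, called \emph{rails}.
\item The leaves $p,p',q,q'$ are \emph{ports}. The ports $p,q'$ stand for the two occurrences of $x$, and $p',q$ stand for the two occurrences of $\bar x$.
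\item The \emph{terminals} of an equation are the ports of its literals. If the right side is $1$, it has one more terminal, a new leaf $z$ joined to $r$ by $k-1$ free edges. Every two terminals of the same equation are joined by an \emph{equation link}.
\end{itemize}
The gadget adapts the exclusive-or device familiar from Hamiltonicity reductions~\cite{GJT76}. The use of $k-1$ parallel free edges comes from~\cite{Pri10}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=0pt,minimum size=6mm}]
\node[v] (r1) at (-2.5,0) {$r$}; \node[v] (r2) at (7.5,0) {$r$};
\node[v] (P) at (0,0) {$P$}; \node[v] (A) at (2.5,0) {$A$}; \node[v] (Q) at (5,0) {$Q$};
\node[v] (p) at (0,1.2) {$p$}; \node[v] (a) at (2.5,1.2) {$a$}; \node[v] (q) at (5,1.2) {$q$};
\node[v] (p2) at (0,-1.2) {$p'$}; \node[v] (a2) at (2.5,-1.2) {$a'$}; \node[v] (q2) at (5,-1.2) {$q'$};
\draw[line width=2pt] (p)--(P) (P)--(p2) (a)--(A) (A)--(a2) (q)--(Q) (Q)--(q2);
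\draw (r1)--node[above]{$\alpha$}(P);
\draw (P)--node[above]{$\beta$}(A);
\draw (A)--node[above]{$\beta$}(Q);
\draw (Q)--node[above]{$\alpha$}(r2);
\draw[dashed] (p)--(a) (a)--(q) (p2)--(a2) (a2)--(q2);
\draw[dashed] (p)--(-1.2,1.2) node[left]{$x$};
\draw[dashed] (p2)--(-1.2,-1.2) node[left]{$\bar x$};
\draw[dashed] (q)--(6.2,1.2) node[right]{$\bar x$};
\draw[dashed] (q2)--(6.2,-1.2) node[right]{$x$};
\end{tikzpicture}
\caption{The gadget for a variable $x$, with the root drawn twice. Solid lines are bundles of free edges, and the thick bundles have $k-1$ edges. Dashed lines are links.}\label{fig:gadget}
\end{figure}

\begin{prop}\label{prop:exact}
For all $k\ge2$, the $k$-ECSS instance $G_k(\Phi)$ has $2\,\OPT=6n+\odd(\Phi)+\unsat(\Phi)$.
\end{prop}
\begin{proof}
We may assume that a solution contains all free edges, so we identify it with its set $Y$ of links. A leaf $v$ has only $k-1$ free edges, so its \emph{excess} $\deg_Y(v)-1$ is nonnegative. There are $6n+\odd(\Phi)$ leaves and every link joins two of them. Hence $2|Y|$ is $6n+\odd(\Phi)$ plus the total excess. We must show that the least possible total excess is $\unsat(\Phi)$.

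\medskip\noindent\emph{From a solution to an assignment.}
Let $Y$ be feasible. For a port $v$, let $s(v)\in\{0,1\}$ be the parity of the number of equation links of $Y$ at $v$.

\begin{claim}\label{claim:round}
If the leaves of a gadget have total excess $e$, then $(s(p),s(p'),s(q),s(q'))$ is within Hamming distance $e$ of $(1,0,0,1)$ or of $(0,1,1,0)$.
\end{claim}
The distances to these two vectors sum to 4, which settles the case $e\ge2$.

If $e=1$, the degrees of the six leaves sum to 7. Each rail contributes 2 to this sum, so the vector has odd weight. Both distances are then odd, and one of them is 1.

If $e=0$, each leaf meets exactly one link. Thus $Y$ has exactly one of $pa,aq$ and exactly one of $p'a',a'q'$. If it had both $pa$ and $p'a'$, then only $\alpha+\beta=k-1$ edges would leave $\{P,A,p,p',a,a'\}$. By symmetry it cannot have both $aq$ and $a'q'$. So its rails are $\{aq,p'a'\}$ or $\{pa,a'q'\}$, and these give exactly the two stated vectors. This proves the claim.

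Set $x$ to true if its vector is nearest to $(1,0,0,1)$, and to false otherwise. Call a port \emph{wrong} if $s(v)$ differs from the value of its literal. By the claim, the number of wrong ports is at most the total excess in the gadgets. The links of $Y$ in any one equation have an even number of ends. So an equation is satisfied whenever none of its ports is wrong and its leaf $z$, if present, has degree 1. Therefore the number of violated equations is at most the total excess.

\medskip\noindent\emph{From an assignment to a solution.}
Call a port \emph{active} if its literal is true, and call every leaf $z$ active. Buy the rails $aq,p'a'$ for each true variable, and $pa,a'q'$ for each false one. These rails meet each leaf that is not active exactly once, and they meet no active leaf.

An equation is satisfied exactly when it has an even number of active terminals. In that case, buy a perfect matching on them. Otherwise match all but one of them, and join the last to any other terminal of the equation. The total excess is then the number of violated equations.

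To check feasibility, let $S$ be a nonempty vertex set with $r\notin S$. A \emph{piece} is a gadget or a single leaf $z$. Every equation link joins two different pieces.

First, each piece that meets $S$ puts at least $k-1$ of its own free edges and rails into the cut of $S$. This is clear for a leaf $z$, and for a gadget in which $S$ separates some leaf from its hub. In any other gadget, contract each leaf into its hub. We get a cycle $r,P,A,Q$ with multiplicities $\alpha,\beta+1,\beta+1,\alpha$, each at least $\alpha$. The cut contains two of these bundles, and $2\alpha\ge k-1$. Consequently, if $S$ meets two pieces, its cut has at least $2k-2\ge k$ edges.

Now suppose that $S$ lies in one piece. Each active terminal of that piece has an equation link ending outside the piece, and we may treat this link as an edge to $r$. If the piece is a leaf $z$, we are done. For a gadget, say with $x$ true, the solution contains the cycle
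\[ r,\ p,\ P,\ p',\ a',\ A,\ a,\ q,\ Q,\ q',\ r \]
through all of its vertices. If $S$ separates a leaf from its hub, the cut contains two edges of this cycle and the other $k-2$ edges of that bundle. If not, contract as before. The multiplicities are now $\alpha+1,\beta+1,\beta+1,\alpha+1$, so the cut has at least $2\beta+2\ge k$ edges. The case of $x$ false is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We make $G_k(\Phi)$ simple as in~\cite{Pri10}. Replace each vertex by a free clique on $k+1$ vertices, and each bundle by the same number of distinct edges between the corresponding cliques. A cut that splits a clique already has $k$ free edges, and the other cuts are those of $G_k(\Phi)$. So the optimum is unchanged.

For (a), take the instances of Proposition~\ref{prop:det}. They have $2\,\OPT=63m+\odd(\Phi)+\unsat(\Phi)$. Since $\odd(\Phi)\le m/2$, for small $\eta$ the bounds on $\OPT$ in the two cases differ by a factor of at least $(64-\eta)/(63.5+\eta)$. This tends to $128/127$ as $\eta\to0$.

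For (b), run an algorithm of ratio $46/45$ on the instances coming from Theorem~\ref{thm:parity}. Accept if twice the cost of its output is at most $6.134\,n$. A satisfiable formula is always accepted, because $\frac{46}{45}\cdot6.0001<6.134$. An unsatisfiable one is rejected with probability at least $1/2$. Thus $\NP\subseteq\mathsf{coRP}$. Taking complements gives $\mathsf{coNP}\subseteq\mathsf{RP}\subseteq\NP$, so $\NP=\mathsf{coNP}$ and $\NP=\mathsf{RP}\cap\mathsf{coRP}=\ZPP$.
\end{proof}

\subsection{Hardness of Tree Augmentation (Proof of Theorem~\ref{thm:tap})}
Take $k=2$ and change only the variable gadget. The root now has children $P,Q,b,b'$ for each variable. The children of $P$ are $p,a,p',a'$, and those of $Q$ are $c,q,c',q'$. The rails are the edges of the two paths $p,a,b,c,q$ and $p',a',b',c',q'$. Ports, leaves $z$ and equation links are as before. The free edges form a tree of depth 2, and a set of links is feasible exactly when it crosses the cut of every tree edge. We claim that
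\begin{equation}\label{eq:tap}
2\,\OPT=10n+\odd(\Phi)+\unsat(\Phi).
\end{equation}
There are $10n+\odd(\Phi)$ leaves, so again we need the least total excess to be $\unsat(\Phi)$.

Claim~\ref{claim:round} still holds, with the same proof for $e\ge1$ (when $e=1$ the degrees sum to 11). If $e=0$, the solution uses either $\{pa,bc\}$ or $\{ab,cq\}$ on the first path, and likewise on the second. Using the first option on both paths leaves the cut of $rP$ uncrossed. Using the second on both leaves the cut of $rQ$ uncrossed. The two remaining choices give the two vectors in the claim. We then obtain an assignment exactly as before.

Conversely, buy $ab,cq,p'a',b'c'$ for a true variable and $pa,bc,a'b',c'q'$ for a false one, and buy equation links as before. Every leaf meets a link. The cut of $rP$ is crossed by $ab$ or $a'b'$, and the cut of $rQ$ by $b'c'$ or $bc$. This proves~\eqref{eq:tap}.

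With~\eqref{eq:tap}, Proposition~\ref{prop:det} gives a gap tending to $106/105.5=212/211$. Theorem~\ref{thm:parity} gives the gap $10.134/10.0001>76/75$. \qed

\section{Hard Parity Systems}\label{sec:random}
We now prove Theorem~\ref{thm:parity}. The starting point is H\aa stad's theorem.

\begin{fact}[H\aa stad~\cite{Has01}; see {\cite[Theorem 1]{KLS15}} for this form]\label{fact:hastad}
For every $\eta>0$ there is a $B$ for which the following is \NP-hard. We are given a list $I$ of $m$ equations modulo 2, each in exactly three variables, with each variable occurring at most $B$ times. We must distinguish $\unsat(I)\le\eta m$ from $\unsat(I)\ge(\frac12-\eta)m$.
\end{fact}

Fix $\eta=10^{-4}$ and $L=10^5$. Let $I$ be such a list, and let $d_x\ge1$ be the number of occurrences of the variable $x$. We construct $\Phi$ in four steps. The first is a symmetrization also used in~\cite{KLS15}.
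\begin{itemize}
\item Write each equation of $I$ as $y_1+y_2+y_3=0$ for literals $y_i$. Take it together with the three equivalent equations obtained by negating two of the literals.
\item Take $L$ copies of each resulting equation, and call the literal positions in them \emph{slots}. The variable $x$ has $N_x=2Ld_x$ unnegated slots and $N_x$ negated slots.
\item Introduce new variables $x_1,\dots,x_{N_x}$, with indices modulo the even number $N_x$. Add the \emph{cycle equations} $x_i+x_{i+1}=0$ for odd $i$, and $\bar x_i+\bar x_{i+1}=0$ for even $i$.
\item Put the literals $x_i$ into the unnegated slots of $x$ by a uniformly random bijection. Put the literals $\bar x_i$ into its negated slots by another. All these bijections are independent.
\end{itemize}
The system $\Phi$ has $n=\sum_xN_x=6Lm$ variables and $4Lm=2n/3$ equations with three literals. Every literal occurs once in a slot and once in a cycle equation. If $\unsat(I)\le\eta m$, then giving each $x_i$ the value of $x$ shows that $\unsat(\Phi)\le\eta\cdot2n/3\le0.0001\,n$, whatever the bijections are.

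From now on assume that $\unsat(I)\ge(\frac12-\eta)m$. For an assignment $\sigma$ to the new variables, let $w(\sigma)$ be the number of violated cycle equations and $t(\sigma)$ the number of other violated equations. Only $t(\sigma)$ is random. Call $\sigma$ \emph{smooth} if no variable lies in two violated cycle equations, and put $\lambda=0.11$.

\begin{lemma}\label{lem:count}
For every choice of the bijections, some optimal assignment of $\Phi$ is smooth. Moreover,
\[\sum_{\sigma\text{ smooth}}\lambda^{w(\sigma)}\le 1.1^{\,n}\prod_x4.\]
\end{lemma}
\begin{proof}
Among the optimal assignments, choose one with $w$ least. If a variable lay in two violated cycle equations, flipping it would lower $w$ by 2 and raise $t$ by at most 2. This contradicts the choice.

The sum factors over the cycles. On a cycle of length $N$, a smooth assignment is determined by the value of $x_1$ and the set of violated cycle equations, and this set has no two consecutive members. Let $Z_N$ be the sum of $\lambda^{|J|}$ over all $J\subseteq\{1,\dots,N\}$ with no two consecutive members. Then $Z_0=1$, $Z_1=1.11$ and $Z_N=Z_{N-1}+\lambda Z_{N-2}$. Since $1.1^2=1.1+\lambda$, induction gives $Z_N\le2\cdot1.1^N$. So the cycle contributes at most $2Z_N\le4\cdot1.1^N$.
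\end{proof}

The next lemma is the only place where we use the assumption on $I$.

\begin{lemma}\label{lem:moment}
For every fixed assignment $\sigma$, we have $\E\,\lambda^{t(\sigma)}\le0.5551^{\,2n/3}\prod_x(N_x+1)^2$.
\end{lemma}
\begin{proof}
Let $\pi_x$ be the fraction of the variables $x_i$ that $\sigma$ makes true. Consider a second experiment, in which each slot of $x$ independently receives a fresh variable that is true with probability $\pi_x$. The variable is negated if the slot is a negated one. Let $t'$ be the number of three-literal equations violated in this experiment.

Let $\mathcal E$ be the event that, for every $x$, exactly $\pi_xN_x$ true variables go to its unnegated slots and exactly $\pi_xN_x$ go to its negated slots. Conditioned on $\mathcal E$, each of these groups of slots holds an independent, uniformly random arrangement of those values. So $t'$ conditioned on $\mathcal E$ has the distribution of $t(\sigma)$. A binomial variable with $N$ trials and an integer mean has that mean as a mode, so it takes this value with probability at least $1/(N+1)$. Therefore
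\[\E\,\lambda^{t(\sigma)}\le\frac{\E\,\lambda^{t'}}{\Pr[\mathcal E]}\le\E\,\lambda^{t'}\prod_x(N_x+1)^2 .\]

For an equation $c$ of $I$, let $q_c$ be the probability that it is violated when each $x$ is independently true with probability $\pi_x$. The average of the $q_c$ is the expected fraction of $I$ violated by this random assignment, so it is at least $\frac12-\eta$. The three variables of $c$ are distinct, so in the second experiment each of the $4L$ equations derived from $c$ is violated with probability $q_c$. All these events, over all $c$, are independent. By the AM--GM inequality,
\[\E\,\lambda^{t'}=\prod_c\bigl(1-(1-\lambda)q_c\bigr)^{4L}\le\bigl(1-0.89\cdot0.4999\bigr)^{4Lm}\le0.5551^{\,2n/3}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
It remains to bound the probability that $\unsat(\Phi)\le0.134\,n$. If this happens, then the sum of $\lambda^{w(\sigma)+t(\sigma)}$ over smooth $\sigma$ is at least $\lambda^{0.134n}$, by Lemma~\ref{lem:count}. The set of smooth assignments does not depend on the bijections. So Markov's inequality and the two lemmas give
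\[\Pr[\unsat(\Phi)\le0.134\,n]\le\Bigl(0.11^{-0.134}\cdot1.1\cdot0.5551^{2/3}\Bigr)^{n}\prod_x4(N_x+1)^2 .\]
We have $\ln(1/0.11)<2.2073$, $\ln1.1<0.0954$ and $\ln0.5551<-0.5886$. Hence the logarithm of the expression in parentheses is less than
\[0.2958+0.0954-0.3924=-0.0012 .\]
Also $4(N+1)^2\le e^{0.0005N}$ for all $N\ge10^5$, so the product over $x$ is at most $e^{0.0005n}$. The probability is thus at most $e^{-0.0007n}$, which is below $1/2$ since $n\ge6L$.
\end{proof}

\subsection{Discussion}\label{sec:disc}
The result one would most like is the exact threshold for $k$-ECSS, and in particular to know whether it is 2. Proposition~\ref{prop:exact} loses nothing, so any larger gap for \textsc{Four-Parity} improves Theorem~\ref{thm:main} directly. But this route cannot go past $7/6$. An instance has at most $2n$ equations and a random assignment violates half of them on average, so $\unsat(\Phi)\le n$.

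We leave two other questions open. The first is whether Theorem~\ref{thm:parity} can be derandomized, which would give $46/45$ under $\mathsf P\ne\NP$. The second is whether any hardness survives when the output need only be $(k-1)$-edge-connected. It is conjectured that cost $\OPT$ is then achievable, and this is known for $k\le3$~\cite{FKK26}. Our instances do not bear on that conjecture.

\appendix
\section{Hardness of \textsc{Four-Parity} (Proof of Proposition~\ref{prop:det})}
We use the bi-wheel amplifiers of Karpinski, Lampis and Schmied, which are a variant of the wheels of Berman and Karpinski~\cite{BK01}. A \emph{bi-wheel} consists of two disjoint cycles of length $7h$ and a matching. Every seventh vertex of each cycle is a \emph{contact}. The matching pairs all non-contacts of one cycle with those of the other.

\begin{fact}[{\cite[Theorem 2]{KLS15}}]\label{fact:wheel}
For all sufficiently large $h$ there is a bi-wheel, with a set $X$ of $2h$ contacts, in which every vertex set $U$ is left by at least $\min\{|X\cap U|,|X\setminus U|\}$ edges.
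\end{fact}

Start from an instance $I$ of Fact~\ref{fact:hastad} and repeat every equation the same constant number of times. We can thus assume that each occurrence count $d_x$ is divisible by 4, large enough for Fact~\ref{fact:wheel}, and bounded by a constant. Let $m$ be the resulting number of equations.

For each variable $x$, find by exhaustive search a bi-wheel as in Fact~\ref{fact:wheel} with $2h=d_x$. Join each contact to a dummy vertex $o_x$, and match these $d_x$ \emph{contact edges} with the occurrences of $x$. Both cycles have even length, so we can contract every second edge of each. The result is a connected loopless multigraph in which $o_x$ has even degree and the other $7d_x/2$ vertices have degree 4. Label the edges alternately $+$ and $-$ along an Euler tour that starts at $o_x$. Every vertex other than $o_x$ then has two edges of each sign.

These vertices are the variables of $\Phi$, so $n=\frac72\cdot3m=21m/2$. An edge $uv$ that is not a contact edge gives the equation $u+v=0$ if its label is $+$, and $\bar u+\bar v=0$ if its label is $-$. In the equations of $I$, replace each occurrence of $x$ by the variable $v$ at the end of its contact edge. If that edge is labelled $-$, rewrite $v$ as $\bar v+1$ and move the constant to the right side. Every literal now occurs exactly twice. Reversing all labels changes the right side of all $m$ three-literal equations, so one of the two labellings has $\odd(\Phi)\le m/2$.

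It remains to show that $\unsat(\Phi)=\unsat(I)$. Giving all variables in the bi-wheel of $x$ the value of $x$ shows that $\unsat(\Phi)\le\unsat(I)$. Conversely, take any assignment for $\Phi$ and view it on the uncontracted bi-wheels. Give $x$ the majority value of its contacts. By Fact~\ref{fact:wheel}, the number of contacts that disagree with $x$ is at most the number of violated two-literal equations in its bi-wheel. Each such contact affects one equation of $I$. So the new assignment violates no more equations of $I$ than the old one violates in $\Phi$. \qed
\end{document}
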